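\documentclass{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\mbz}{\mathbb{Z}}
\newcommand{\mbc}{\mathbb{C}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfb}{\mathfrak{b}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\mfo}{\mathfrak{o}}
\newcommand{\mfp}{\mathfrak{p}}
\newcommand{\mfs}{\mathfrak{s}}
\newcommand{\mfS}{\mathfrak{S}}
\newcommand{\mca}{\mathcal{A}}
\newcommand{\mcg}{\mathcal{G}}
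\newcommand{\mch}{\mathcal{H}}
\newcommand{\mcl}{\mathcal{L}}
\newcommand{\mcm}{\mathcal{M}}
\newcommand{\mcn}{\mathcal{N}}
\newcommand{\mco}{\mathcal{O}}
\newcommand{\mcp}{\mathcal{P}}
\newcommand{\mcu}{\mathcal{U}}
\newcommand{\mcv}{\mathcal{V}}
\newcommand{\mcx}{\mathcal{X}}
\newcommand{\amax}{\mfa_{\max}}
\newcommand{\bmax}{\mfb_{\max}}
\newcommand{\Jmax}{J_{\max}}
\newcommand{\Jonemax}{J^{1}_{\max}}
\newcommand{\kmax}{\kappa_{\max}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ul}[1]{\underline{#1}}

\begin{document}

\title[Gelfand--Graev module of a simple type via compact induction]
{Gelfand--Graev module of a simple type of a finite central cover of $\GL(r)$ via compact induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zou determined the Gelfand--Graev representation of a tame Kazhdan--Patterson or Savin cover of $\GL_r(F)$ as a module over the Hecke algebra of a simple type. We give a short proof of this theorem. Functions supported on a single double coset generate the relevant Bernstein component. An untwisting argument inside a compact group turns this into a surjection from the expected module, and a comparison of ranks finishes the proof.
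\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $F$ be a non-archimedean local field of residual characteristic $p$, and let $\ol G$ be an $n$-fold cover of $G=\GL_r(F)$ with $n$ prime to $p$. A maximal unipotent subgroup $U$ of $G$ lifts to $\ol G$, so a generic character $\psi$ of $U$ defines the Gelfand--Graev representation $\mcv=\ind_U^{\ol G}(\psi)$. When $n>1$, an irreducible genuine representation may be a quotient of $\mcv$ in several independent ways. One can count these ways once the Bernstein components of $\mcv$ are known as Hecke algebra modules. The following cases are known.

\begin{itemize}
\item For $n=1$, Chan--Savin \cite{CS18}, \cite{CS19} showed that these modules are induced from the sign character of a finite Hecke algebra.

\item For the Iwahori component of a tame cover of a split group, Gao--Gurevich--Karasiewicz \cite[Theorem 1.2]{GGK} decomposed the module according to Weyl group orbits, by means of the pro-$p$ Iwahori Hecke algebra. Buciumas--Patnaik \cite{BP} gave another proof in slightly less generality. See \cite{Bu} for recent developments at this level.

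\item For an arbitrary simple type of a Kazhdan--Patterson cover or the Savin cover, Zou \cite{Z25} computed the module, building on the type theory of \cite{Z23}. We know of no other proof in this generality.
\end{itemize}

\subsection{Main theorem and applications}

Our purpose is to simplify the proof of the last result. Let $(\ol J,\lambda)$ be a simple type of $\ol G$. Its Hecke algebra is $\mch=\mca\otimes_\mbc\mch_0$, where $\mca$ is a ring of Laurent polynomials and $\mch_0$ is a finite Hecke algebra of $\mfS_k$. The type also determines a finite abelian group $\mcx(\lambda)$ on which $\mfS_k$ acts. For an orbit $\mco$, let $\mch_\mco\subset\mch_0$ be the parabolic subalgebra of the stabilizer of a suitable point of $\mco$, and let $\varepsilon_\mco$ be its sign character.

\begin{theorem}[{\cite[Theorem 1.1]{Z25}; \emph{cf.} Theorem \ref{thmmain}}]\label{thmintro}
For a tame Kazhdan--Patterson or Savin cover, the $\mch$-module $\mcv^\lambda=\Hom_{\ol J}(\lambda,\mcv)$ is a direct sum of submodules
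$$\mcv^\lambda_\mco\cong\mca\otimes_\mbc(\mch_0\otimes_{\mch_\mco}\varepsilon_\mco),\qquad \mco\in\mcx(\lambda)/\mfS_k.$$
\end{theorem}

The proof also shows that the corresponding Bernstein component of $\mcv$ is compactly induced from an explicit finite-dimensional representation (Corollary \ref{corblock}). The Whittaker dimension of a discrete series representation follows as in \cite{Z25}.

\subsection{Sketch of proof}

The type $\lambda$ is built from a $\beta$-extension $\kmax$ of a compact group $\Jmax$, and a cuspidal representation $\varrho$ of a Levi subgroup of the finite general linear group $\mcg=\Jmax/\Jonemax$. For a representation $\tau$ of $\mcg$, let $\bI(\tau)$ be the genuine representation of $\ol G$ compactly induced from $\kmax\otimes\tau$. The group $\mcx(\lambda)$ parametrizes certain twists of $\varrho$ by characters, so each orbit $\mco$ singles out an irreducible generic representation $\St_\mco$ of $\mcg$. There are three steps.

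\begin{enumerate}
\item The $\mca$-module $\mcv^\lambda$ is free of rank $|\mcx(\lambda)|$ (Lemma \ref{lemcusp}).
\item There is a map $\bigoplus_\mco\bI(\St_\mco)\to\mcv$ which is onto on $\lambda$-components (Proposition \ref{propgen}).
\item The functor $\bI$ does not see the twists (Proposition \ref{propuntwist}). Hence $\bI(\St_\mco)^\lambda$ is a quotient of $\mch\otimes_{\mch_\mco}\varepsilon_\mco$.
\end{enumerate}
Together they give a surjection $\bigoplus_\mco\mch\otimes_{\mch_\mco}\varepsilon_\mco\to\mcv^\lambda$ between free $\mca$-modules of equal rank, which must be bijective.

Step (1) is also the first step of \cite{Z25}, where it follows the approach of Chan--Savin; we include its short proof. The rest of \cite{Z25} constructs an explicit $\mca$-basis of $\mcv^\lambda$. For that it determines the double cosets supporting $\mcv^\lambda$, using computations with Heisenberg representations and a lemma of S\'echerre--Stevens \cite{SS}. It then estimates supports in the Jacquet module by the Bernstein relation, and treats the two families of covers separately. Steps (2) and (3) replace all of this. In particular, we never compute the action of $\mch_0$ on an element of $\mcv^\lambda$.

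Two ideas are borrowed from elsewhere. Inducing from the finite Gelfand--Graev representation, and letting the orbits label some of its constituents, is the idea of \cite{GGK} in the Iwahori case; we carry it out without a pro-$p$ Hecke algebra. Step (3) uses the device of Bushnell--Kutzko \cite[\S5.2]{BK} of comparing two representations by inducing them to a common compact group. That step is related to the associativity of depth zero types \cite{MP} and to the weak equivalence of types in \cite{Z23}.

The results we quote are stated in Sections \ref{sectypes} and \ref{secwhit}. No statement of \cite{Z25} is used.

\section{Notations}

Let $q$ be the cardinality of the residue field of $F$, and assume that $n$ divides $q-1$. As in \cite[Section 4]{Z23}, let $\ol G$ be the central extension of $G$ by $\mu_n$ with cocycle $\sigma_{\det}^{\bs c}\sigma_{\mathrm{KP}}^{\bs d}$. We assume that $\bs d=1$ (a Kazhdan--Patterson cover) or that $(\bs c,\bs d)=(-1,2)$ (the Savin cover). No formula for the cocycle will be needed.

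The preimage in $\ol G$ of a subset $H\subset G$ is written $\ol H$. The group $G$ acts on $\ol G$ by conjugation. For commuting $x,y\in G$, the commutator of their lifts is written $[x,y]_\sim\in\mu_n$. The cover splits uniquely over each pro-$p$ subgroup. It therefore splits uniquely over each unipotent subgroup, which we identify with its lift.

Representations are smooth and complex. Fix a faithful character $\epsilon$ of $\mu_n$; \emph{genuine} means that $\mu_n$ acts by $\epsilon$. Fix also a maximal compact subgroup $K$ of $G$ and a splitting $\bs s:K\to\ol G$. A representation $\tau$ of $H\subset K$ gives a genuine representation $\epsilon\cdot\tau$ of $\ol H=\mu_n\times\bs s(H)$. We put $H^g=g^{-1}Hg$ and $\tau^g(x)=\tau(gxg^{-1})$, and we write ${}^gH$, ${}^g\tau$ for $H^{g^{-1}}$, $\tau^{g^{-1}}$. Compact induction is denoted by $\ind$.

\section{Simple type theory}\label{sectypes}

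\subsection{Orders, groups and $\beta$-extensions}

Fix a simple type $(\ol J,\lambda)$ of $\ol G$, with underlying stratum $[\mfa,u,0,\beta]$. We describe it in coordinates, following \cite[Sections 5 and 6]{Z23}. Depth zero is included, with $E=F$ and trivial $\beta$-extensions.

Let $E=F[\beta]$, with uniformizer $\varpi$ and residue field $\bs l$. We have $G=\Aut_F(V_0^k)$ with $V_0=E^{m_0}$. The centralizer of $E$ in $\End_F(V_0^k)$ is $B=\Mat_m(E)$, where $m=km_0$. Let $P=MN$ be the upper block triangular parabolic subgroup of $G$ with Levi factor $M=\Aut_F(V_0)^k$, and let $P^-=MN^-$ be its opposite. Let $M^0\subset M$ consist of the elements all of whose blocks have unit determinant.

Let $\mfa_0\subset\End_F(V_0)$ be the order preserving every lattice $\varpi^i\mfo_E^{m_0}$. Its radical is $\mfp_0=\varpi\mfa_0=\mfa_0\varpi$. Put $\amax=\Mat_k(\mfa_0)$. Then $\mfa$ consists of the matrices in $\amax$ that are upper triangular modulo $\mfp_0$. Put $\mfb=\mfa\cap B$ and $\bmax=\amax\cap B=\Mat_m(\mfo_E)$. We write $U(\cdot)$ and $U^1(\cdot)$ for the units and the principal units of an order, and we take $K\supset U(\amax)$.

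The stratum gives open pro-$p$ subgroups $J^1\subset U^1(\mfa)$ and $\Jonemax\subset U^1(\amax)$. They are normal in $J=U(\mfb)J^1$ and $\Jmax=U(\bmax)\Jonemax$ respectively, and
$$\Jmax/\Jonemax\cong U(\bmax)/U^1(\bmax)=\GL_m(\bs l)=:\mcg.$$
Let $\mcp=\mcm\mcn$ and $\mcn^-$ be the subgroups of $\mcg$ analogous to $P=MN$ and $N^-$, so that $\mcm=\GL_{m_0}(\bs l)^k$. The preimage of $\mcp$ in $\Jmax$ is $J'=U(\mfb)\Jonemax$. Both $J$ and $J'$ lie in the group
$$C=U(\mfb)U^1(\mfa)=(C\cap N^-)(C\cap M)(C\cap N),\qquad C/U^1(\mfa)\cong\mcm.$$
We inflate representations of $\mcg$ to $\Jmax$, and those of $\mcm$ to $C$ and its subgroups, without changing the notation. Put $J_M=J\cap M=(J^1\cap M)(U(\mfb)\cap M)$.

By definition $\lambda=\epsilon\cdot(\kappa\otimes\varrho)$. Here $\kappa$ is a $\beta$-extension on $J$, and $\varrho=\varrho_0^{\boxtimes k}$ for an irreducible cuspidal representation $\varrho_0$ of $\GL_{m_0}(\bs l)$. Let $\kmax$ be the $\beta$-extension on $\Jmax$ corresponding to $\kappa$. Let $\kappa_M$ be the representation of $J_M$ on the $(J\cap N)$-fixed vectors of $\kappa$, and put $\lambda_M=\epsilon\cdot(\kappa_M\otimes\varrho)$. We use the following facts about the linear group \cite[\S\S5.1, 5.2, 6.1, 6.2, 7.2]{BK}.

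\begin{itemize}
\item[(T1)] The restriction of $\kmax$ to $\Jonemax$ is irreducible, with intertwining set $\Jonemax B^\times\Jonemax$. Every element of $B^\times$ intertwines $\kmax$.
\item[(T2)] We have $\ind_{J'}^C(\kmax)\cong\ind_J^C(\kappa)$.
\item[(T3)] The restriction of $\kappa_M$ to $J^1\cap M$ is irreducible. The group
$$T=\{\diag(\varpi^{t_1}I_{m_0},\dots,\varpi^{t_k}I_{m_0})\mid t_i\in\mbz\}\cong\mbz^k$$
normalizes $J_M$, $J^1\cap M$ and $\kappa_M$. The representation $\kappa_M\otimes\varrho$ extends to $TJ_M$, and any extension compactly induces to an irreducible cuspidal representation of $M$.
\end{itemize}

Here is a standard consequence of (T1).

\begin{lemma}\label{lemirr}
Let $D$ be a compact subgroup of $G$ containing $\Jonemax$, and suppose that $R=D\cap B^\times$ lies in $U(\bmax)$. For every irreducible representation $\sigma$ of $R\Jonemax/\Jonemax$, the representation $\ind_{R\Jonemax}^D(\kmax\otimes\sigma)$ is irreducible.
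\end{lemma}

\begin{proof}
Since $\kmax|_{\Jonemax}$ is irreducible, so is $\kmax\otimes\sigma$. An element of $D$ intertwining the latter intertwines the former, so it lies in $D\cap\Jonemax B^\times\Jonemax=R\Jonemax$. Mackey's criterion applies.
\end{proof}

\subsection{Finite general linear groups}

Let $\mcl\supset\mcm$ be a standard Levi subgroup of $\mcg$. Harish-Chandra induction $i_\mcl^\mcg$ is transitive, and up to isomorphism it does not depend on the parabolic subgroup. An irreducible representation is \emph{generic} if it occurs in the Gelfand--Graev representation. We use the following facts (\cite[Chapters 6 and 14]{DM}, \cite[\S\S4, 5]{SZ}).

\begin{itemize}
\item[(F1)] The Gelfand--Graev representation is multiplicity free and contains every irreducible cuspidal representation. The Harish-Chandra induction of an irreducible generic representation has exactly one generic constituent, counted with multiplicity. For $\sigma$ irreducible cuspidal on $\mcm$, we write $\St_\mcl(\sigma)$ for the generic constituent of $i_\mcm^\mcl(\sigma)$.
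\item[(F2)] The algebra $\mch_0=\End_\mcg(i_\mcm^\mcg\varrho)^{\mathrm{op}}$ is the Hecke algebra of $\mfS_k$ with parameter $|\bs l|^{m_0}$. The algebra $\mch_\mcl=\End_\mcl(i_\mcm^\mcl\varrho)^{\mathrm{op}}$ is its parabolic subalgebra attached to $\mcl$. If $e_\mcl\in\mch_\mcl$ is the idempotent of the sign character, then $\St_\mcl(\varrho)=(i_\mcm^\mcl\varrho)e_\mcl$.
\end{itemize}

Define an exact functor from representations of $\mcg$ to genuine representations of $\ol G$ by
$$\bI(\tau)=\ind_{\ol{\Jmax}}^{\ol G}\big(\epsilon\cdot(\kmax\otimes\tau)\big).$$
If $Q\subset\Jmax$ is the preimage of any parabolic subgroup with Levi factor $\mcl$, then induction in stages gives
\begin{equation}\label{eqstages}
\bI(i_\mcl^\mcg\sigma)\cong\ind_{\ol Q}^{\ol G}\big(\epsilon\cdot(\kmax\otimes\sigma)\big).
\end{equation}

\subsection{Twists of a simple type}\label{subsectwists}

For $t\in T$, let $Z_t$ be the centralizer of $t$ in $U(\bmax)$. Its image $\mcl_t$ in $\mcg$ is a Levi subgroup containing $\mcm$. The character
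$$\chi_t(z)=\epsilon([t,z]_\sim),\qquad z\in Z_t,$$
has order prime to $p$. So it descends to a character of $\mcl_t$ that is trivial on unipotent elements. We have $\chi_{tt'}=\chi_t\chi_{t'}$ on $Z_t\cap Z_{t'}$.

If $H$ is a pro-$p$ group such that $H$ and ${}^tH$ lie in $K$, then the uniqueness of its splitting gives
\begin{equation}\label{eqconj}
t\,\bs s(hz)\,t^{-1}=[t,z]_\sim\,\bs s(tht^{-1}z),\qquad h\in H,\ z\in Z_t.
\end{equation}
Taking $H=J^1\cap M$ and using (T3), we find
\begin{equation}\label{eqtwist}
\lambda_M^t\cong\epsilon\cdot(\kappa_M\otimes\varrho\chi_t).
\end{equation}
Put
$$Y=\{t\in T\mid\lambda_M^t\cong\lambda_M\}=\{t\in T\mid\varrho\chi_t\cong\varrho\},\qquad\mcx(\lambda)=T/Y.$$
(In \cite{Z25}, $T$ and $Y$ are called $T(\mfb)$ and $T(\mfb,\varrho)$.) The group $\mfS_k$ of block permutation matrices acts on $T$, $Y$ and $\mcx(\lambda)$. For $w\in\mfS_k$ we have $\varrho\chi_{wtw^{-1}}\cong{}^w(\varrho\chi_t)$. Hence the representation
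$$\St_\mco:=\St_\mcg(\varrho\chi_t)$$
depends only on the $\mfS_k$-orbit $\mco$ of the class of $t$ in $\mcx(\lambda)$.

\subsection{Hecke algebras}

By (T2) and \eqref{eqstages}, we may identify
$$\Pi:=\ind_{\ol J}^{\ol G}(\lambda)=\bI(i_\mcm^\mcg\varrho).$$
The Hecke algebra of $\lambda$ is $\mch=\End_{\ol G}(\Pi)^{\mathrm{op}}$, and the functor $\bI$ embeds $\mch_0$ in it. The assignment $\pi\mapsto\pi^\lambda=\Hom_{\ol G}(\Pi,\pi)$ is an exact functor to left $\mch$-modules. In the same way, $\pi\mapsto\pi^{\lambda_M}=\Hom_{\ol{J_M}}(\lambda_M,\pi)$ is an exact functor from representations of $\ol M$ to modules over $\mca:=\mch(\ol M,\lambda_M)$. Let $r_N$ be the normalized Jacquet functor. We use the following results of \cite[\S\S3.4, 6.2, 6.3, 7.4, Theorems 6.15 and 6.16, Corollary 7.12]{Z23}.

\begin{itemize}
\item[(H1)] The algebra $\mca$ is isomorphic to $\mbc[Y]$, where $y\in Y$ corresponds to a function $\phi_y$ supported on $\ol{yJ_M}$. For a certain divisor $l_0$ of $n$ depending on $\varrho_0$, and with $r_0=r/k$, we have
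$$Y=\{y\in\mbz^k\mid l_0[(2\bs c+\bs d)r_0(y_1+\dots+y_k)-\bs dy_i]\equiv0\ (\mathrm{mod}\ n)\text{ for all }i\}.$$
\item[(H2)] The pair $(\ol J,\lambda)$ is a type for an inertial class $\mfs$. There is an embedding $\mca\hookrightarrow\mch$ for which $\pi^\lambda\cong(r_N\pi)^{\lambda_M}$ as $\mca$-modules, for every genuine representation $\pi$ of $\ol G$.
\item[(H3)] Multiplication $\mca\otimes_\mbc\mch_0\to\mch$ is bijective.
\end{itemize}

\section{Main theorem}

We first choose representatives of the orbits.

\begin{lemma}\label{lemorbit}
Every orbit $\mco\in\mcx(\lambda)/\mfS_k$ contains the class of an element $t\in T$ such that $0\leq t_1\leq\dots\leq t_k$, and such that $t$ and its class have the same stabilizer in $\mfS_k$.
\end{lemma}

\begin{proof}
We write $T=\mbz^k$ additively and put $n_0=n/\gcd(n,\bs dl_0)$. Since $\bs d=1$ or $2\bs c+\bs d=0$, (H1) shows that $n_0\mbz^k\subset Y$. So $\mco$ contains the class of some $t$ with $0\leq t_1\leq\dots\leq t_k<n_0$. Suppose that $y=wt-t$ lies in $Y$, with $w\in\mfS_k$. The entries of $y$ have sum zero, so by (H1) they are divisible by $n_0$. As $|y_i|<n_0$, we get $y=0$.
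\end{proof}

Fix such an element $t=t_\mco$ for each orbit. Then $\mcl_t$ is a standard Levi subgroup, and $\mch_\mco:=\mch_{\mcl_t}$ is the Hecke algebra of the stabilizer of a point of $\mco$. Let $\varepsilon_\mco$ be its sign character. The $\mch_0$-module $\mch_0\otimes_{\mch_\mco}\varepsilon_\mco$ has dimension $|\mco|$. Up to isomorphism it depends only on the conjugacy class of the stabilizer, hence only on $\mco$.

Let $(U,\psi)$ be a Whittaker pair of $G$. Only the genuine part of $\ind_U^{\ol G}(\psi)$ can contain $\lambda$, so from now on we put
$$\mcv=\ind_{\mu_n\times U}^{\ol G}(\epsilon\otimes\psi).$$

\begin{theorem}\label{thmmain}
There is an isomorphism of $\mch$-modules
$$\mcv^\lambda\cong\bigoplus_{\mco\in\mcx(\lambda)/\mfS_k}\mch\otimes_{\mch_\mco}\varepsilon_\mco=\bigoplus_{\mco\in\mcx(\lambda)/\mfS_k}\mca\otimes_\mbc(\mch_0\otimes_{\mch_\mco}\varepsilon_\mco).$$
\end{theorem}

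The second equality is (H3), and it defines the action of $\mch$ on the right-hand side.

\section{Whittaker datum}\label{secwhit}

\subsection{Result of Paskunas--Stevens}

All Whittaker pairs are conjugate under $G$, so we may choose a convenient one. Let $\mcu\subset\mcg$ be the group of lower triangular unipotent matrices, and write $\ul j$ for the image in $\mcg$ of $j\in\Jmax$.

\begin{theorem}[{\cite[Corollary 2.4, Theorems 2.6 and 3.3]{PS}}]\label{thmPS}
There exist a Whittaker pair $(U,\psi)$ of $G$, a generic character $\ul\psi$ of $\mcu$ and a non-zero linear form $\ell$ on $\kmax$ with the following properties. We have $N^-\subset U\subset P^-$, the image of $U\cap\Jmax$ in $\mcg$ is $\mcu$, and
$$\ell\circ\kmax(u)=\psi(u)\ul\psi(\ul u)^{-1}\ell,\qquad u\in U\cap\Jmax.$$
\end{theorem}

This is a statement about the linear group. It is obtained by applying \emph{loc. cit.} to the standard $E$-basis of $V_0^k$ in reverse order. In the notation there, $\psi=\chi\psi_b$, the character $\ul\psi$ comes from $\psi_b$, and $\ell$ is evaluation at $1$ in the induced model of \cite[Theorem 2.6]{PS}. In depth zero it is immediate. We fix these data.

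\subsection{Jacquet module}

Put $U_M=U\cap M$ and $\mcv_M=\ind_{\mu_n\times U_M}^{\ol M}(\epsilon\otimes\psi)$. Let $\delta$ be the modulus character of $P$.

\begin{proposition}[{\cite[Theorem 2.2]{BH03}; for covers see \cite[Theorem 2]{Ba}, \cite[Theorem 3.9]{KS}}]\label{propJacquet}
There is an isomorphism $r_N(\mcv)\cong\mcv_M$ under which a function $f\in\mcv$ supported in the open cell $N^-\ol MN$ has image
$$x\mapsto\delta(x)^{1/2}\int_Nf(x\nu)\,d\nu,\qquad x\in\ol M.$$
\end{proposition}

The reason is the same for $\ol G$ as for $G$. The integral computes the coinvariants of the open cell. Every other cell $U\ol{wP}$ has no coinvariants, because $\psi$ is non-trivial on $U\cap{}^wN$.

\section{$\mca$-module structure of $\mcv^\lambda$}

We say that $\varphi\in\mcv_M^{\lambda_M}$ is supported in a subset of $\ol M$ if all the functions in its image are.

\begin{lemma}\label{lemcusp}
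\begin{enumerate}
\item The $\mca$-module $\mcv^\lambda\cong\mcv_M^{\lambda_M}$ is free of rank $|\mcx(\lambda)|$.
\item Suppose that a subspace of $\mcv_M^{\lambda_M}$ contains, for every $t\in T$, a non-zero element supported in $\ol{M^0t}$. Then it is the whole space.
\end{enumerate}
\end{lemma}

\begin{proof}
The isomorphism in (1) comes from (H2) and Proposition \ref{propJacquet}. For the rest we use the Mackey argument of \cite[\S1]{BH98} and \cite[Section 7]{Z25}. For $g\in M$, the group $J_M\cap U_M^g$ is pro-$p$, so it has only one lift to $\ol G$. By Frobenius reciprocity, the elements of $\mcv_M^{\lambda_M}$ supported in $\ol{U_MgJ_M}$ therefore form a space of dimension
$$d(g)=\dim\Hom_{J_M\cap U_M^g}(\kappa_M\otimes\varrho,\psi^g).$$
This number does not involve the cover. Let $\pi_0$ be a cuspidal representation of the linear group $M$ as in (T3). It has a unique Whittaker model \cite{BZ}. Since $TJ_M\cap M^0=J_M$ and $U_M^g\subset M^0$, Mackey's formula gives
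$$1=\dim\Hom_{U_M}(\pi_0,\psi)=\sum_{g\in U_M\backslash M/TJ_M}d(g).$$
So $d$ is the characteristic function of a single double coset $U_Mg_0TJ_M$. The double cosets $U_Mg_0tJ_M$, for $t\in T$, lie in distinct cosets of $M^0$. Hence $\mcv_M^{\lambda_M}$ has a basis $(\varphi_t)_{t\in T}$, with $\varphi_t$ supported in $\ol{U_Mg_0tJ_M}$.

Let $y\in Y$. Since $y$ normalizes $J_M$, the invertible element $\phi_y$ translates supports on the right by $y^{-1}$. It therefore maps $\mbc\varphi_t$ onto $\mbc\varphi_{ty^{-1}}$, which proves (1).

A non-zero element supported in one coset of $\ol{M^0}$ is a multiple of a basis vector. The hypothesis of (2) for $t=1$ thus allows us to take $g_0\in M^0$. The subspace then contains every $\varphi_t$.
\end{proof}

\section{Generators of $\mcv^\lambda$}

Let $\Gamma=\ind_\mcu^\mcg(\ul\psi)$. By (F1) we may regard each $\St_\mco$ as a subspace of $\Gamma$. For $v\in\kmax$ and $\gamma\in\Gamma$, let $\Phi(v\otimes\gamma)\in\mcv$ be the function supported in $U\ol{\Jmax}$ and given by
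$$\zeta u\,\bs s(j)\longmapsto\epsilon(\zeta)\,\psi(u)\,\ell(\kmax(j)v)\,\gamma(\ul j),\qquad\zeta\in\mu_n,\ u\in U,\ j\in\Jmax.$$
It is well defined by Theorem \ref{thmPS}. The map $\Phi:\epsilon\cdot(\kmax\otimes\Gamma)\to\mcv$ is $\ol{\Jmax}$-equivariant. Since $\ell\neq0$, it is non-zero on $\kmax\otimes\gamma$ for every $\gamma\neq0$. Frobenius reciprocity now gives a map of $\ol G$-representations
\begin{equation}\label{eqmap}
\bigoplus_{\mco\in\mcx(\lambda)/\mfS_k}\bI(\St_\mco)\longrightarrow\mcv.
\end{equation}

\begin{proposition}\label{propgen}
The image $\mcv'$ of \eqref{eqmap} satisfies $(\mcv')^\lambda=\mcv^\lambda$.
\end{proposition}

\begin{proof}
By exactness, $r_N(\mcv')$ is a subrepresentation of $\mcv_M$. By (H2) applied to $\mcv/\mcv'$, it is enough to show that $r_N(\mcv')^{\lambda_M}=\mcv_M^{\lambda_M}$. Fix $t\in T$, and let $\mco$ be the orbit of its class. We claim that $r_N(\mcv')$ contains a copy of $\lambda_M^t$ consisting of functions supported in $\ol{M^0}$. Granting this, the action of a lift of $t$ carries that copy to a copy of $\lambda_M$ supported in $\ol{M^0t^{-1}}$. As $t$ is arbitrary, Lemma \ref{lemcusp}.(2) then finishes the proof.

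To prove the claim, consider the right $\mcn$-invariant functions in $\Gamma$ supported in $\mcu\mcp=\mcn^-\mcm\mcn$. They form the Gelfand--Graev representation of $\mcm$, so they contain a copy $X$ of $\varrho\chi_t$. The $\mcg$-span of $X$ is a quotient of $i_\mcm^\mcg(\varrho\chi_t)$ lying in $\Gamma$, so it equals $\St_\mco$. Thus $\Phi(\kmax\otimes X)$ is a non-zero subspace of $\mcv'$, and its elements are supported in $U\ol{J'}$.

Let $S\subset\mcv'$ be the $\ol C$-span of this subspace. Its elements are supported in
\begin{equation}\label{eqsupport}
U\ol C\subset N^-\,\ol{M^0}\,(C\cap N).
\end{equation}
The space $S$ is a non-zero quotient of $\epsilon\cdot\ind_{J'}^C(\kmax\otimes\varrho\chi_t)$, which is irreducible by Lemma \ref{lemirr}. With (T2) we obtain
$$S\cong\epsilon\cdot\ind_J^C(\kappa\otimes\varrho\chi_t).$$
On the right-hand side, take the functions that are supported in $J(C\cap N)$ and right invariant under $C\cap N$. They form a $J_M$-stable subspace, which evaluation at $1$ identifies with $\kappa^{J\cap N}\otimes\varrho\chi_t=\kappa_M\otimes\varrho\chi_t$. By \eqref{eqtwist}, the space $S^{C\cap N}$ therefore contains $\lambda_M^t$.

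By \eqref{eqsupport}, a function $f\in S^{C\cap N}$ is determined by $f|_{\ol M}$, and $f|_{\ol M}$ is supported in $\ol{M^0}$. By Proposition \ref{propJacquet}, the image of $f$ in $\mcv_M$ is $\mathrm{vol}(C\cap N)f|_{\ol M}$. So $S^{C\cap N}$ embeds $\ol{J_M}$-equivariantly in the space of functions in $r_N(\mcv')$ supported in $\ol{M^0}$. This proves the claim.
\end{proof}

\section{$\mch$-module structure of $\mcv^\lambda$}

\subsection{Untwisting}

\begin{proposition}\label{propuntwist}
Let $t\in T$ satisfy $0\leq t_1\leq\dots\leq t_k$. For every representation $\sigma$ of $\mcl_t$, we have
$$\bI\big(i_{\mcl_t}^\mcg(\sigma\chi_t)\big)\cong\bI\big(i_{\mcl_t}^\mcg\sigma\big).$$
\end{proposition}

\begin{proof}
The element $t$ is a product of elements of the form
$$\omega=\diag(I_{jm_0},\varpi I_{(k-j)m_0}),\qquad 0\leq j<k,$$
each of which satisfies $Z_t\subset Z_\omega$. On $\mcl_t$, the character $\chi_t$ is the product of the corresponding $\chi_\omega$. Induction from $\mcl_t$ to $\mcl_\omega$ commutes with twisting by $\chi_\omega$. Removing one factor at a time, we are reduced to the case $t=\omega$.

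Cut $k\times k$ matrices into blocks of sizes $j$ and $k-j$, the first block being absent if $j=0$. The hereditary order
$$\mfc=\amax\cap{}^\omega\amax=\begin{pmatrix}\mfa_0&\mfa_0\\ \mfp_0&\mfa_0\end{pmatrix}
\quad\text{has radical}\quad
\begin{pmatrix}\mfp_0&\mfa_0\\ \mfp_0&\mfp_0\end{pmatrix}=\varpi\amax+\varpi\,{}^\omega\amax.$$
Hence $U^1(\mfc)$ contains both $\Jonemax$ and ${}^\omega\Jonemax$. Put
$$R=U(\mfc)\cap B^\times=(U^1(\mfc)\cap B^\times)Z_\omega,\qquad D=RU^1(\mfc)\subset K.$$
Then $D\cap B^\times=R$ and $D/U^1(\mfc)\cong\mcl_\omega$, so we may inflate $\sigma$ to $D$. The groups $Q^+=R\Jonemax$ and $Q^-=R^\omega\Jonemax$ are the preimages in $\Jmax$ of the upper and lower parabolic subgroups with Levi factor $\mcl_\omega$. Both $Q^+$ and ${}^\omega Q^-$ lie in $D$.

By Lemma \ref{lemirr}, applied to $D$ and to $D^\omega$, the representations
$$\ind_{Q^+}^D(\kmax)\qquad\text{and}\qquad\ind_{{}^\omega Q^-}^D({}^\omega\kmax)$$
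are irreducible. By (T1) we have $\Hom_{Q^+\cap{}^\omega Q^-}(\kmax,{}^\omega\kmax)\neq0$, so Mackey's formula shows that they are isomorphic. Tensor this isomorphism with $\sigma$, pass to $\ol D$, and induce to $\ol G$. We get
\begin{equation}\label{eqtwosides}
\ind_{\ol{Q^+}}^{\ol G}\big(\epsilon\cdot(\kmax\otimes\sigma)\big)\cong
\ind_{\ol{{}^\omega Q^-}}^{\ol G}\big(\epsilon\cdot({}^\omega\kmax\otimes\sigma)\big).
\end{equation}
By \eqref{eqstages}, the left-hand side is $\bI(i_{\mcl_\omega}^\mcg\sigma)$.

On the right-hand side we may conjugate the inducing datum by $\omega$. Write $Q^-=HZ_\omega$, where $H=(U^1(\mfc)\cap B^\times)^\omega\Jonemax$ is the kernel of $Q^-\to\mcl_\omega$. The group $H$ is pro-$p$, and $\sigma$ is trivial on ${}^\omega H\subset U^1(\mfc)$. So \eqref{eqconj} gives
$$\big(\epsilon\cdot({}^\omega\kmax\otimes\sigma)\big)^\omega=\epsilon\cdot(\kmax\otimes\sigma\chi_\omega)$$
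as representations of $\ol{Q^-}$. By \eqref{eqstages} again, the right-hand side of \eqref{eqtwosides} is $\bI(i_{\mcl_\omega}^\mcg(\sigma\chi_\omega))$.
\end{proof}

\subsection{Proof of Theorem \ref{thmmain}}

Let $\mco$ be an orbit, and put $t=t_\mco$, $\mcl=\mcl_t$ and $\sigma=\St_\mcl(\varrho)$. Then $\sigma\chi_t$ is the generic constituent of $i_\mcm^\mcl(\varrho\chi_t)$. By (F1), $\St_\mco$ is a direct summand of $i_\mcl^\mcg(\sigma\chi_t)$. By Proposition \ref{propuntwist} and (F2), $\bI(\St_\mco)$ is therefore a quotient of
$$\bI\big(i_\mcl^\mcg(\sigma\chi_t)\big)\cong\bI(i_\mcl^\mcg\sigma)=\Pi e_\mcl.$$
We have $(\Pi e_\mcl)^\lambda=\mch e_\mcl\cong\mch\otimes_{\mch_\mco}\varepsilon_\mco$. Together with Proposition \ref{propgen}, this gives surjections of $\mch$-modules
\begin{equation}\label{eqsurj}
\bigoplus_\mco\mch\otimes_{\mch_\mco}\varepsilon_\mco\longrightarrow\bigoplus_\mco\bI(\St_\mco)^\lambda\longrightarrow\mcv^\lambda.
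\end{equation}
By (H3), the first module is free over $\mca$ of rank $\sum_\mco|\mco|=|\mcx(\lambda)|$. By Lemma \ref{lemcusp}.(1), so is the last. A surjection between free modules of the same finite rank over a commutative ring is bijective. Hence both maps in \eqref{eqsurj} are isomorphisms. This proves Theorem \ref{thmmain}, and Theorem \ref{thmintro} with $\mcv_\mco^\lambda$ the image of $\bI(\St_\mco)^\lambda$. \qed

\section{Calculation of Gelfand--Graev dimension}

\begin{corollary}\label{corblock}
The map \eqref{eqmap} is an isomorphism onto the $\mfs$-component of $\mcv$. For every representation $\pi$ in the block of $\mfs$, we have
$$\Hom_{\ol G}(\mcv,\pi)\cong\bigoplus_\mco\Hom_{\ol{\Jmax}}\big(\epsilon\cdot(\kmax\otimes\St_\mco),\pi\big)\cong\bigoplus_\mco\Hom_{\mch_\mco}(\varepsilon_\mco,\pi^\lambda).$$
\end{corollary}

\begin{proof}
Each $\bI(\St_\mco)$ is a quotient of $\Pi$, so it lies in the block of $\mfs$. On this block $\pi\mapsto\pi^\lambda$ is an equivalence of categories, since $\lambda$ is a type. The assertions follow from the isomorphisms \eqref{eqsurj} and Frobenius reciprocity.
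\end{proof}

If $\pi$ is a discrete series representation in this block, then $\pi^\lambda$ is a line on which $\mch_0$ acts by the sign character \cite[Proposition 9.10]{Z23}. Every orbit then contributes one dimension, and we recover Zou's formula
$$\dim_\mbc\Hom_{\ol G}(\mcv,\pi)=|\mcx(\lambda)/\mfS_k|.$$

\end{document}
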